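\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{dfn}{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\PSD}{\mathbb{S}^n_+}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}

\title{On Single Crossing Properties and Their Limits in General MIMO Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bustin, Payar\'o, Palomar and Shamai proved that, along a monotone path of parallel Gaussian channels, each eigenvalue of the difference between a Gaussian minimum mean-square error (MMSE) matrix and that of an arbitrary input crosses zero at most once. We strengthen this property for arbitrary MIMO channels, and free it from paths, in three steps. i) To every input we attach a Gaussian covariance that is monotone in the channel, reproduces the mutual information exactly, and has a larger MMSE matrix. ii) We consider a weak and a strong family of channels that are only pairwise degraded, and ask for one Gaussian input that carries no more information than the given input on the weak family and no less on the strong one. It always exists if and only if the number $n$ of transmit antennas is at most two. iii) For every $n$ it exists up to $n/(2e)$ nats, and a loss linear in $n$ is unavoidable, even for Gaussian inputs with memory and time sharing.

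As an application, we determine the capacity region of the two-user pairwise degraded compound MIMO broadcast channel for $n\le2$, and to within $n/(2e)$ nats for all $n$. We also show that Gaussian superposition coding is not optimal for this channel in general.
\end{abstract}

\section{Introduction}

Converse proofs for Gaussian networks usually compare an arbitrary input with a Gaussian one on several channels at once. For scalar channels this comparison can be made with the I-MMSE relationship \cite{GSV} and the single crossing property \cite{GWSV}: once the MMSE of an input falls below that of a Gaussian input, it stays below at all higher signal-to-noise ratios (SNRs). Bustin, Payar\'o, Palomar and Shamai \cite[Ths.~6 and 7]{BPPS} proved a matrix version. Along a nondecreasing path of diagonal channels, each eigenvalue of the difference of the two MMSE matrices has at most one negative-to-nonnegative zero crossing. They applied it to the parallel compound broadcast channel (BC), and asked whether it extends to general MIMO channels.

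For the MMSE matrix along a path, the answer follows from known results. Reeves, Pfister and Dytso \cite{RPD} (see also \cite{RP}) showed that the inverse MMSE matrix minus the SNR matrix is monotone. This is a form of the matrix Fisher information inequality used in \cite{EU1}. Converse proofs, however, need mutual informations, and general MIMO channels need not lie on a common path. Weingarten, Liu, Shamai, Steinberg and Viswanath \cite{WLSSV} solved the degraded compound MIMO BC under the assumption that a fictitious channel lies between all weak and all strong realizations. Chong and Liang \cite{CL} extended their result to many users. For diagonal channels, such a fictitious channel exists as soon as each weak realization is degraded with respect to each strong one. In general it does not \cite{WLSSV}. Ekrem and Ulukus \cite{EU2} note that the pairwise condition may be the more natural one, but they also assume the stronger one. To our knowledge, neither the extremal inequalities of \cite{LV,GN,XC} nor later work cover the pairwise case.

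We consider $L$ uses of the channel
\begin{equation}
Y_l=HX_l+N_l,\qquad l=1,\dots,L,
\end{equation}
where $H$ is any real matrix with $n$ columns and the $N_l$ are independent standard Gaussian vectors. An \emph{input} is a pair $(U,\bX)$, independent of the noise, where $\bX=(X_1,\dots,X_L)$ has finite second moments and $U$ is arbitrary side information. All quantities below depend on $H$ only through the SNR matrix $S=H^\T H$. We therefore identify the channel with $S$ and write $\bY_S$ for its output. Define
\begin{equation}
F(S)=\frac1L I(\bX;\bY_S\,|\,U),\qquad
E(S)=\frac1L\sum_{l=1}^L\Ex\,\mathrm{Cov}(X_l\,|\,\bY_S,U).
\end{equation}
For a memoryless Gaussian input with covariance $R$ these become
\begin{equation}
G_R(S)=\tfrac12\log|I+SR|,\qquad \Psi(R,S)=R(I+SR)^{-1}.
\end{equation}
We study the two differences
\begin{equation}
\Delta_R(S)=G_R(S)-F(S),\qquad Q_R(S)=\Psi(R,S)-E(S),
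\end{equation}
the second of which is the matrix examined in \cite{BPPS}.

\begin{dfn}
Two nonempty families $\cA,\cB\subset\PSD$ are \emph{pairwise ordered} if $A\preceq B$ for all $A\in\cA$ and $B\in\cB$. A \emph{pivot} is a matrix $C$ with $A\preceq C\preceq B$ for all such $A$ and $B$.
\end{dfn}

\begin{dfn}
A covariance $R\succeq0$ \emph{separates} $\cA$ from $\cB$, for a given input, if $\Delta_R\le0$ on $\cA$ and $\Delta_R\ge0$ on $\cB$.
\end{dfn}

Separation is the single crossing property of the mutual information, stated without a path. We proceed in three steps. First, Theorem~\ref{thm:field} constructs a monotone matrix function $K(S)$ with $F(S)=G_{K(S)}(S)$. It contains the eigenvalue theorem of \cite{BPPS}, and it yields separation whenever there is a pivot. Second, we ask whether the pivot can be dropped. It can for $n\le2$ (Theorem~\ref{thm:two}), and it cannot for any $n\ge3$ (Theorem~\ref{thm:three}). Third, we show that the worst-case failure is of exact order $n$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}).

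Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:ordered} contains the first step. Section~\ref{sec:pairwise} contains the other two, together with the application to the compound BC. The lemmas are proved in the Appendix.

\emph{Notation:} $\PSD$ is the cone of real positive semidefinite $n\times n$ matrices, and monotonicity refers to its order $\preceq$. We write $|\cdot|$ for the determinant of a matrix, $e_i$ for the coordinate vectors and $\avg$ for a uniform average. Logarithms are natural. The standard normal density and distribution function are $\varphi$ and $\Phi$.

\section{From Parallel to General Channels: Definitions and Preliminaries}\label{sec:prelim}

No channel or covariance is assumed invertible. We shall use $\Psi$ with its arguments in either order.

\begin{lem}\label{lem:matrix}
Let $R,R',S,T\in\PSD$.
\begin{enumerate}
\item $\Psi(R,S)$ is nondecreasing and concave in $R$, and nonincreasing in $S$. Moreover,
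\begin{equation}\label{eq:semigroup}
\Psi(R,S+T)=\Psi(\Psi(R,S),T),\qquad G_R(S+T)=G_R(S)+G_{\Psi(R,S)}(T).
\end{equation}
\item $\Psi(R,S)-\Psi(R',S)$ has the same numbers of positive, zero and negative eigenvalues as $R-R'$.
\item If $0\preceq E\preceq\Psi(R,S)$, then $E=\Psi(P,S)$ for exactly one $P\succeq0$. It is $P=E(I-SE)^{-1}$, and $P\preceq R$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:matrix}.\end{IEEEproof}

Two outputs $\bY_S$ and $\bY_T$ with independent noises are together equivalent to $\bY_{S+T}$. Hence, adding $\bY_S$ to the side information replaces $F$ and $E$ by
\begin{equation}\label{eq:shift}
T\mapsto F(S+T)-F(S)\qquad\text{and}\qquad T\mapsto E(S+T).
\end{equation}
The next lemma is standard. Its derivative formula is the I-MMSE relationship of \cite{GSV,PV}.

\begin{lem}\label{lem:immse}
$E$ is continuous on $\PSD$, and $E(S+T)\preceq\Psi(E(S),T)$ for $S,T\in\PSD$. Along every $C^1$ curve $S_u$ in $\PSD$ we have $\frac{d}{du}F(S_u)=\frac12\Tr(E(S_u)\dot S_u)$.
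\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:immse}.\end{IEEEproof}

\section{General Channel: Comparing Ordered Channels}\label{sec:ordered}

\subsection{A Monotone Gaussian Covariance}

For one fixed channel, \cite[Lem.~14]{BPPS} provides a Gaussian input with the same mutual information as the given input and a larger MMSE matrix. We show that these Gaussian inputs can be chosen for all channels simultaneously, in a monotone way.

\begin{thm}\label{thm:field}
To every input one can assign maps $P,K:\PSD\to\PSD$ with the following properties.
\begin{enumerate}
\item $E(S)=\Psi(P(S),S)$ and $F(S)=G_{K(S)}(S)$.
\item $P(S)\preceq K(S)\preceq E(0)$.
\item If $S\preceq S'$, then $P(S')\preceq P(S)$ and $K(S')\preceq K(S)$.
\item Enlarging the side information does not increase $P(S)$ or $K(S)$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
By Lemma~\ref{lem:immse}, $E(S)\preceq\Psi(E(0),S)$. Lemma~\ref{lem:matrix} then defines a continuous map $P$ with $E(S)=\Psi(P(S),S)$ and $P(0)=E(0)$. Also,
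\[
E(S+T)\preceq\Psi(E(S),T)=\Psi(P(S),S+T),
\]
so $P(S+T)\preceq P(S)$. More side information decreases $E$, and therefore $P$.

Fix $S$. We set $K(S)=W(1)$, where $W$ solves
\begin{equation}\label{eq:flow}
W(u)=\int_0^u P\bigl((1-v)\,\Psi(S,W(v))\bigr)\,dv,\qquad 0\le u\le1,
\end{equation}
and is constructed as follows. Start from $W_0=0$, and obtain $W_{k+1}$ by inserting $W_k$ in the right side. The integrand is nondecreasing in $W$ and nonincreasing in $S$. It lies between $P(S)$ and $P(0)$, because $0\preceq\Psi(S,W)\preceq S$. Thus $W_k(u)$ increases to a limit $W(u)$. By dominated convergence the limit solves \eqref{eq:flow}, so it is $C^1$, and item 2 holds. By induction, every $W_k$ is nonincreasing in $S$ and decreases when $P$ does. This gives items 3 and 4.

It remains to compute $F(S)$. Put $Z=\Psi(S,W(u))$, $S_u=(1-u)Z$ and $P_u=P(S_u)=\dot W$. Then $\dot Z=-ZP_uZ$, and hence $\dot S_u=-(I+S_uP_u)Z$. Since $E(S_u)=P_u(I+S_uP_u)^{-1}$, Lemma~\ref{lem:immse} gives
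\[
\frac{d}{du}F(S_u)=-\frac12\Tr(P_uZ)=-\frac{d}{du}G_{W(u)}(S).
\]
So $F(S_u)+G_{W(u)}(S)$ is constant. It equals $F(S)$ at $u=0$ and $G_{K(S)}(S)$ at $u=1$.
\end{IEEEproof}

\begin{rem}
The monotonicity of $P$ is the known result of \cite{RPD}. The new object is $K$. Equation \eqref{eq:flow} adds noise at a rate adapted to the input, an idea that goes back to the proofs of the entropy power inequality by Stam \cite{Stam} and Blachman \cite{Blachman}.
\end{rem}

\subsection{Single Crossing of the Eigenvalues and of the Mutual Information}

Let $\lambda_k$ denote the $k$th largest eigenvalue.

\begin{cor}\label{cor:eig}
For every $R\succeq0$ and every $k$, the sign of $\lambda_k(Q_R(S))$ is a nondecreasing function of $S\in\PSD$.
\end{cor}
\begin{IEEEproof}
By Lemma~\ref{lem:matrix}, it is the sign of $\lambda_k(R-P(S))$.
\end{IEEEproof}

This is the theorem of \cite{BPPS} for any path with $H(t)^\T H(t)$ nondecreasing. It uses only $P$. The map $K$ gives the corresponding statement for the mutual information.

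\begin{cor}\label{cor:pivot}
Let $C\in\PSD$ and $R=K(C)\preceq E(0)$. Then $\Delta_R(S)\le0$ for all $S\preceq C$, while $\Delta_R(S)\ge0$ and $Q_R(S)\succeq0$ for all $S\succeq C$. In particular, $R$ separates any two families with pivot $C$.
\end{cor}
\begin{IEEEproof}
We have $\Delta_R(S)=G_{K(C)}(S)-G_{K(S)}(S)$, and $G_R(S)$ is nondecreasing in $R$. For $S\succeq C$ we also have $P(S)\preceq K(S)\preceq R$.
\end{IEEEproof}

\begin{rem}
Corollary~\ref{cor:pivot} plays the role of the extremal inequality of \cite{WLSSV}. For pivots $C_1\preceq C_2\preceq\cdots$ and growing side information, the covariances $K(C_j)$ are nested by Theorem~\ref{thm:field}, as the many-user converse of \cite{CL} requires.
\end{rem}

\section{General Channel: Comparing Pairwise Ordered Families}\label{sec:pairwise}

We now drop the pivot. The set $\{R:0\preceq R\preceq E(0)\}$ is compact and $\Delta_R(S)$ is continuous in $R$. Existence statements about such $R$ therefore need only be proved for finite families.

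\subsection{Single Crossing for Two Transmit Antennas}

\begin{thm}\label{thm:two}
Let $n\le2$. For every input and all pairwise ordered families $\cA,\cB$, some $R$ with $0\preceq R\preceq E(0)$ separates $\cA$ from $\cB$.
\end{thm}
\begin{IEEEproof}
For $n=1$, $\sup\cA$ is a pivot. For $n=2$ we need two lemmas. The first treats two weak receivers that observe one antenna each.

\begin{lem}\label{lem:transport}
Let $n=2$. For every input, some $R\succeq0$ separates $\{e_1e_1^\T,e_2e_2^\T\}$ from the family of all $B$ with $B\succeq e_1e_1^\T$ and $B\succeq e_2e_2^\T$.
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:transport}.\end{IEEEproof}

The second reduces the problem to four channels, and supplies the covariance bound.

\begin{lem}\label{lem:helly}
Let $n=2$, fix an input, and let $\cA,\cB$ be pairwise ordered. Suppose that for all $A_1,A_2\in\cA$ and $B_1,B_2\in\cB$, some $R^*\succeq0$ separates $\{A_1,A_2\}$ from $\{B_1,B_2\}$. Then some $R$ with $0\preceq R\preceq E(0)$ separates $\cA$ from $\cB$.
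\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:helly}.\end{IEEEproof}

By Lemma~\ref{lem:helly}, it suffices to separate any $\{A_1,A_2\}\subset\cA$ from $\cB$ by some $R\succeq0$. If $A_1$ and $A_2$ are comparable, the larger one is a pivot. Otherwise $A_1-A_2$ is indefinite and $A_1+A_2\succ0$. A linear change of input coordinates then diagonalizes both matrices. After rescaling, $A_i=Z+e_ie_i^\T$, where $Z\succeq0$ is their entrywise minimum.

Add $\bY_Z$ to the side information, as in \eqref{eq:shift}. For this input, Lemmas~\ref{lem:transport} and~\ref{lem:helly} give an $R'\preceq E(Z)$ that separates $\{e_1e_1^\T,e_2e_2^\T\}$ from $\{B-Z:B\in\cB\}$. By Lemma~\ref{lem:matrix}, $R'=\Psi(R_0,Z)$ with $0\preceq R_0\preceq P(Z)\preceq K(Z)$. Using \eqref{eq:semigroup} we obtain
\begin{equation}\label{eq:offset}
\Delta_{R_0}(A_i)\le\Delta_{R_0}(Z)\le\Delta_{R_0}(B)\quad(B\in\cB),\qquad \Delta_{R_0}(Z)\le0.
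\end{equation}

Let $M_S=\Psi(S,R_0)$. By Lemma~\ref{lem:matrix}, $M_{A_1}-M_{A_2}$ is indefinite. So some $v\ne0$ has $v^\T M_{A_1}v=v^\T M_{A_2}v=:m$. Here $m>0$, since $\ker M_{A_i}=\ker A_i$ and $A_1+A_2\succ0$. Also $v^\T M_Bv\ge m$ for $B\in\cB$. Adding $tvv^\T$ to $R_0$ raises $\Delta_{R_0}(S)$ by $\frac12\log(1+t\,v^\T M_Sv)$. Choose $t\ge0$ with $\frac12\log(1+tm)=-\Delta_{R_0}(Z)$. By \eqref{eq:offset}, $R_0+tvv^\T$ separates $\{A_1,A_2\}$ from $\cB$.
\end{IEEEproof}

\subsection{Failure for Three or More Transmit Antennas}

\begin{thm}\label{thm:three}
For every $n\ge3$ there are finite pairwise ordered families and an input with $L=1$ for which no $R\succeq0$ separates the families.
\end{thm}
\begin{IEEEproof}
Padding the channels with zeros reduces the claim to $n=3$. Let
\[
\Omega_0=\begin{pmatrix}1&\sqrt3/2&\sqrt3/2\\ \sqrt3/2&1&1/2\\ \sqrt3/2&1/2&1\end{pmatrix}\succeq0.
\]
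Then $|\Omega_0+\Diag(x,y,y)|=(y+\frac12)(y+\frac32x+xy)$. Put
\[
R_0=\Diag(0,\,0.0609,\,0.0609),\quad R_1=\Diag(0.0404,\,0,\,0),\quad \bar R=\Diag(0.02,\,0.03,\,0.03),
\]
so that $(I+R_0)(I+R_1)=(I+\bar R)^2$. For $\Omega=\Omega_0$,
\begin{equation}\label{eq:numbers}
|\Omega+R_0|\,|\Omega+R_1|>1.035\cdot10^{-3}>1.032\cdot10^{-3}>|\Omega+\bar R|^2.
\end{equation}
Fix $\Omega=(1-\epsilon)\Omega_0+\epsilon I\succ0$, with $\epsilon>0$ so small that \eqref{eq:numbers} still holds.

Let $\cA=\{e_ie_i^\T:i=1,2,3\}$ and $\cB=\{(\Lambda\Omega\Lambda)^{-1}\}$, where $\Lambda$ runs over the diagonal sign matrices. For $B\succ0$,
\begin{equation}\label{eq:rankone}
B\succeq qq^\T\iff q^\T B^{-1}q\le1,
\end{equation}
so the families are pairwise ordered. Let $U$ be a fair bit and, given $U$, let $X\sim\mathcal N(0,R_U)$.

Suppose that $R$ separates the families. The inequalities on $\cA$ give $R_{ii}\le\bar R_{ii}$. The inequalities on $\cB$ and the concavity of $\log|\cdot|$ then give
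\[
\tfrac12\log\bigl(|\Omega+R_0|\,|\Omega+R_1|\bigr)\le\avg_\Lambda\log|\Omega+\Lambda R\Lambda|\le\log|\Omega+\bar R|,
\]
which contradicts \eqref{eq:numbers}.
\end{IEEEproof}

\subsection{The Size of the Failure}

The failure is bounded independently of the SNR, the block length and the number of channels.

\begin{thm}\label{thm:upper}
For every $n$, every input and all pairwise ordered families, some $R$ with $0\preceq R\preceq E(0)$ satisfies $\Delta_R\ge0$ on $\cB$ and $\Delta_R\le n/(2e)$ on $\cA$.
\end{thm}
\begin{IEEEproof}
We use a maximal-determinant argument in the manner of John \cite{John}. Take $\cA$ finite, and let $m$ be the rank of the sum of its members. Let $C$ maximize, over the convex hull of $\cA$, the determinant on the range of this sum. Then $C\preceq B$ for all $B\in\cB$. So $R=K(C)$ has $\Delta_R\ge0$ on $\cB$, by Corollary~\ref{cor:pivot}.

Fix $A\in\cA$, and choose coordinates in which $C=I_m\oplus0$ and $A=\Diag(\alpha_1,\dots,\alpha_m)\oplus0$. Optimality of $C$ in the direction $A-C$ gives $\sum_k\alpha_k\le m$. Let $S=\Diag(\min(\alpha_k,1))\oplus0$, so that $S\preceq C$ and $S\preceq A$. Write $A=\Gamma S$ with $\Gamma=\Diag(\max(\alpha_k,1))\oplus I$. Then
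\[
|I+AR|=|\Gamma|\,|\Gamma^{-1}+S^{1/2}RS^{1/2}|\le|\Gamma|\,|I+SR|.
\]
Since $F(A)\ge F(S)\ge G_R(S)$ and $\log\alpha\le\alpha/e$, we get $\Delta_R(A)\le\frac12\log|\Gamma|\le m/(2e)$.
\end{IEEEproof}

The input in Theorem~\ref{thm:three} only time-shares between Gaussians, so one might hope to restore separation by enlarging the comparison class. Call an input \emph{conditionally Gaussian} if $\bX$ is Gaussian given $U$. Its block length is arbitrary, and its $nL\times nL$ covariance may depend on $U$. The next theorem shows that this class does not suffice, and that the order $n$ in Theorem~\ref{thm:upper} is sharp.

\begin{thm}\label{thm:lower}
There is a constant $c_0>0$ such that for every $n\ge48$ there are finite pairwise ordered families and an input with $L=1$, whose information function $F$ has the following property. If the information function $\tilde F$ of a conditionally Gaussian input satisfies $\tilde F\ge F$ on $\cB$, then $\tilde F(A)\ge F(A)+c_0n$ for some $A\in\cA$.
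\end{thm}
\begin{IEEEproof}
\emph{1) The channels.} First let $n=48$. View a vector of $\mathbb R^{48}$ as three $4\times4$ matrices $(V_1,V_2,V_3)$, with the block index $g$ taken modulo~3. Fix an orthonormal basis of $\mathbb R^4$ whose vectors have entries $\pm\frac12$. For each triple $a=(a_1,a_2,a_3)$ of basis vectors, let $q_g\in\mathbb R^{48}$ have $a_ga_{g+1}^\T$ in block $g$ and zeros elsewhere. The 64 weak channels are
\[
A_a=q_1q_1^\T+q_2q_2^\T+q_3q_3^\T .
\]
There is one strong channel $B_c$ for each coordinate $c=(g,i,j)$, the $(i,j)$ entry of $V_g$. It is diagonal, and its diagonal entries are
\begin{itemize}
\item $\beta=10^7$ at $c$;
\item $2/7$ on row $j$ of $V_{g+1}$ and on column $i$ of $V_{g-1}$;
\item $6$ at the other 39 coordinates.
\end{itemize}
In every block, $q_g^\T B_c^{-1}q_g\le\frac14\cdot\frac72+\frac34\cdot\frac16=1$. By \eqref{eq:rankone}, the families are pairwise ordered.

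For $r>0$ let $M_S=S(I+rS)^{-1}$. Each coordinate carries the values $\beta$, $2/7$ and $6$ in exactly 1, 8 and 39 strong channels, respectively. Hence
\begin{equation}\label{eq:balance}
\avg_cM_{B_c}=\mu I,\qquad \avg_aM_{A_a}=\nu I,\qquad \nu=\frac1{16(1+r)},
\end{equation}
for a scalar $\mu$ whose limit as $r\to0$ exceeds $\beta/48$. Define
\[
J(F)=\frac1\mu\avg_cF(B_c)-\frac1\nu\avg_aF(A_a).
\]

\begin{lem}\label{lem:gauss}
For all sufficiently small $r>0$, every conditionally Gaussian input satisfies $J(\tilde F)\le J(G_{rI})$.
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:gauss}.\end{IEEEproof}

\emph{2) The input.} We perturb the Gaussian law by a cubic polynomial, in the spirit of the Hermite perturbations of Abbe and Zheng \cite{AZ}. Let $X=(V_1,V_2,V_3)\sim\mathcal N(0,rI)$ and $f(X)=\Tr(V_1V_2V_3)$. Let $f_b$ be $f$ clipped to $[-b,b]$. For $0<\epsilon<1/b$, define $U\in\{\pm1\}$ by
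\[
\Pr\{U=u\,|\,X\}=\tfrac12\bigl(1+u\epsilon f_b(X)\bigr).
\]
Since $f_b$ is odd, $U$ is uniform. Thus $F(S)=G_{rI}(S)-I(U;Y_S)$, and expanding the binary entropy gives
\begin{equation}\label{eq:expand}
I(U;Y_S)=\frac{\epsilon^2}2\,\Ex\bigl[\Ex[f_b(X)|Y_S]^2\bigr]+O(\epsilon^4).
\end{equation}
The law of $(U,X)$ is invariant under cyclic shifts of the blocks, and under $V_g\mapsto O_gV_gO_{g+1}^\T$ for orthogonal $O_1,O_2,O_3$. These maps take any member of a family to any other member. Hence $F$ is constant on $\cA$ and on $\cB$.

As $b\to\infty$, the expectation in \eqref{eq:expand} tends to the same expression with $f$ in place of $f_b$. We write this limit as $r^6\tau_S$. All our channels are block diagonal and $f$ is trilinear, so $\Ex[f(X)|Y_S]=f(\hat X)$, where $\hat X=\Ex[X|Y_S]\sim\mathcal N(0,r^2M_S)$.

For a weak channel, block $g$ of $\hat X$ is a Gaussian multiple of $a_ga_{g+1}^\T$, and $\Tr(a_1a_2^\T a_2a_3^\T a_3a_1^\T)=1$. Therefore $\tau_A=(1+r)^{-3}$. For a strong channel, let $m_{gij}$ be the diagonal entries of $M_{B_c}$. Then $\tau_B=\sum_{i,j,k}m_{1ij}m_{2jk}m_{3ki}$. At $r=0$, the four terms that involve $c$ equal $\beta(2/7)^2$, and the other 60 are at most $6^3$. Consequently
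\[
\lim_{r\to0}\frac{\tau_B}{\mu}\le\frac{48}{\beta}\Bigl(\frac{16\beta}{49}+60\cdot6^3\Bigr)<15.74<16=\lim_{r\to0}\frac{\tau_A}{\nu}.
\]
Choose $r$ small, then $b$ large, then $\epsilon$ small. We obtain
\[
\delta:=J(F)-J(G_{rI})=\frac{I(U;Y_A)}\nu-\frac{I(U;Y_B)}\mu>0.
\]

\emph{3) General $n$.} Let $k=\lfloor n/48\rfloor\ge n/96$. Use the channels $I_k\otimes A_a$ and $I_k\otimes B_c$, padded with zeros, and $k$ independent copies of $(U,X)$. Then $J(F)=kJ(G_{rI})+k\delta$, where $G_{rI}$ still refers to dimension 48. A conditionally Gaussian input of length $L$ for these channels is one of length $kL$ for the original channels, so $J(\tilde F)\le kJ(G_{rI})$. If $\tilde F\ge F$ on $\cB$, it follows that the average of $\tilde F-F$ over $\cA$ is at least $k\nu\delta$. Take $c_0=\nu\delta/96$.
\end{IEEEproof}

\subsection{Application: The Pairwise Degraded Compound MIMO BC under Covariance Constraint}

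Let $\cA,\cB$ be finite and pairwise ordered. A message of rate $\mathsf R_A$ must be decoded on every channel in $\cA$. An independent message of rate $\mathsf R_B$ must be decoded on every channel in $\cB$. The constraint is $\frac1L\sum_l\Ex[X_lX_l^\T]\preceq\Sigma$. For any input that meets it, superposition coding \cite[Ch.~5]{EGK} achieves
\begin{equation}\label{eq:super}
\mathsf R_A=\min_{A\in\cA}\frac1LI(U;\bY_A),\qquad \mathsf R_B=\min_{B\in\cB}F(B).
\end{equation}
Every strong receiver can decode the first layer, because $I(U;\bY_B)\ge I(U;\bY_A)$. Memoryless Gaussian layers achieve the region $\mathcal G$ of nonnegative pairs that satisfy, for some $R$ with $0\preceq R\preceq\Sigma$,
\[
\mathsf R_A\le\min_{A\in\cA}\frac12\log\frac{|I+A\Sigma|}{|I+AR|},\qquad \mathsf R_B\le\min_{B\in\cB}\frac12\log|I+BR|.
\]

\begin{thm}\label{thm:bc}
Let $\mathcal C$ be the capacity region.
\begin{enumerate}
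\item If $n\le2$, then $\mathcal C=\mathcal G$.
\item For every $n$, if $(\mathsf R_A,\mathsf R_B)\in\mathcal C$, then $(\max\{\mathsf R_A-\frac n{2e},0\},\mathsf R_B)\in\mathcal G$.
\item For every $n\ge48$ there are a channel and a pair $(\mathsf R_A,\mathsf R_B)\in\mathcal C$ with the following property. Every conditionally Gaussian input whose second rate in \eqref{eq:super} is at least $\mathsf R_B$ has first rate at most $\mathsf R_A-c_0n$. In particular, $\mathcal C$ is strictly larger than the convex hull of $\mathcal G$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Every admissible input has $E(0)\preceq\Sigma$. By the Gaussian maximum entropy bound, it also satisfies
\begin{equation}\label{eq:cloud}
\frac1LI(U;\bY_A)=\frac1LI(\bX;\bY_A)-F(A)\le G_\Sigma(A)-F(A).
\end{equation}
Given a code, let $U$ be the weak message and $\bX$ the codeword. Fano's inequality and \eqref{eq:cloud} give
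\[
\mathsf R_A\le G_\Sigma(A)-F(A)+o(1),\qquad \mathsf R_B\le F(B)+o(1)
\]
for all $A\in\cA$ and $B\in\cB$. Apply Theorem~\ref{thm:two} or Theorem~\ref{thm:upper} to this input, and let $L\to\infty$. Since $\mathcal G$ is closed, items 1 and 2 follow.

For item 3, take the families and the input of Theorem~\ref{thm:lower}, with $\Sigma=rI$. This input is marginally $\mathcal N(0,rI)$ on the antennas in use, and $F$ and $G_\Sigma$ are constant on each family. By \eqref{eq:super} it achieves $(G_\Sigma(A)-F(A),F(B))$. Now apply Theorem~\ref{thm:lower} and \eqref{eq:cloud} to the conditionally Gaussian input.
\end{IEEEproof}

\section{Summary}

The eigenvalue crossing theorem of \cite{BPPS} is one consequence of a monotone Gaussian representation of both the MMSE matrix and the mutual information, valid for all MIMO channels. For families that are only pairwise ordered, single crossing of the mutual information holds in general exactly when $n\le2$, and its worst-case failure is of order $n$. The intermediate channel assumed in \cite{WLSSV,CL} is thus unnecessary for two users and two real transmit antennas, but it cannot be dropped in general.

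We have not determined the best constant in Theorem~\ref{thm:upper}, and our constant $c_0$ is very small. It also remains open whether non-Gaussian codes help for $3\le n<48$, and whether the first item of Theorem~\ref{thm:bc} extends to more than two users.

\appendix[Proofs of Lemmas]

\subsection{Proof of Lemma~\ref{lem:matrix}}\label{app:matrix}

Completing the square shows that, in the semidefinite order,
\begin{equation}\label{eq:lmmse}
\Psi(R,S)=\min_\Gamma\bigl\{(I-\Gamma S^{1/2})R(I-\Gamma S^{1/2})^\T+\Gamma\Gamma^\T\bigr\}.
\end{equation}
This gives monotonicity and concavity in $R$. Monotonicity in $S$ follows from $\Psi(R,S)=R^{1/2}(I+R^{1/2}SR^{1/2})^{-1}R^{1/2}$. Both identities in \eqref{eq:semigroup} follow from $I+(S+T)R=(I+T\Psi(R,S))(I+SR)$.

For item 2, the symmetric matrix
\[
\Psi(R,tS)-\Psi(R',tS)=(I+tRS)^{-1}(R-R')(I+tSR')^{-1}
\]
is continuous in $t\in[0,1]$ and has constant rank. None of its eigenvalues can therefore change sign.

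For item 3, $S^{1/2}ES^{1/2}\preceq S^{1/2}\Psi(R,S)S^{1/2}\prec I$, and so $E^{1/2}SE^{1/2}\prec I$. Hence $P=E^{1/2}(I-E^{1/2}SE^{1/2})^{-1}E^{1/2}=E(I-SE)^{-1}$ is positive semidefinite. Since $I+SP=(I-SE)^{-1}$, we have $\Psi(P,S)=E$. Uniqueness and $P\preceq R$ follow from item 2. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:immse}}\label{app:immse}

Let $\hat X_l=\Ex[X_l|U,\bY_S]$. Given a further output $Y_l'=T^{1/2}X_l+N_l'$, use the estimator $\hat X_l+\Gamma(Y_l'-T^{1/2}\hat X_l)$. Its error matrix, averaged over $l$, is $(I-\Gamma T^{1/2})E(S)(I-\Gamma T^{1/2})^\T+\Gamma\Gamma^\T$. Now \eqref{eq:lmmse} gives $E(S+T)\preceq\Psi(E(S),T)$.

For continuity, let $\mathbf H=I_L\otimes S^{1/2}$, and let $\gamma$ be the standard Gaussian density on $\mathbb R^{nL}$. Put $p(y)=\Ex[\gamma(y-\mathbf H\bX)|U]$ and $m(y)=\Ex[\bX\gamma(y-\mathbf H\bX)|U]$. The second moment matrix of $\Ex[\bX|U,\bY_S]$ is $\Ex\int mm^\T/p\,dy$. The integrand is continuous in $S$, and its norm is at most $\Ex[\|\bX\|^2\gamma(y-\mathbf H\bX)|U]$. This bound is continuous in $S$, and its integral does not depend on $S$. Generalized dominated convergence shows that $E$ is continuous.

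By \cite{PV}, the gradient of $I(\bX;\mathbf H\bX+\mathbf N)$ in $\mathbf H$ is $\mathbf H$ times the MMSE matrix. Applied conditionally on $U$, this gives the derivative formula on positive definite curves. For a general curve, apply its integrated form to $S_u+\epsilon I$ and let $\epsilon\to0$. Here we use the continuity of $E$ and the bound $0\le F(S+\epsilon I)-F(S)\le\frac\epsilon2\Tr E(0)$. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:transport}}\label{app:transport}

We transport each antenna's output to a Gaussian by a triangular map, as in Rioul's proof of the entropy power inequality \cite{Rioul}. The two antennas are processed in opposite time orders, as in the Csisz\'ar sum identity \cite{CK}.

\emph{1) Construction of $R$.} Let $\sigma_i=\exp F(e_ie_i^\T)\ge1$. For $\rho\in(-1,1)$ let $Y_{il}=X_{il}+Z_{il}$, $i=1,2$. The pairs $(Z_{1l},Z_{2l})$ are independent Gaussian pairs with unit variances and correlation $\rho$. Put
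\[
V_{1l}=(U,Y_{11},\dots,Y_{1,l-1}),\qquad V_{2l}=(U,Y_{2,l+1},\dots,Y_{2L}).
\]
These involve noises at disjoint times, all different from $l$. So $(X_l,V_{1l},V_{2l})$ is independent of $(Z_{1l},Z_{2l})$, and its law does not depend on $\rho$. Define
\[
T_{il}(y)=\Phi^{-1}\bigl(\Ex[\Phi(y-X_{il})\,|\,V_{il}]\bigr),\qquad \xi_{il}=T_{il}(Y_{il}).
\]
The map $T_{il}$ depends on $V_{il}$ but not on $\rho$, and $\xi_{il}$ is standard normal. Its derivative is
\[
T_{il}'(y)=\Ex[\varphi(y-X_{il})\,|\,V_{il}]\,/\,\varphi(T_{il}(y)).
\]
Since $\varphi\circ\Phi^{-1}$ is concave, Jensen's inequality gives $0<T_{il}'\le1$. Also, $\Ex\log T_{il}'(Y_{il})=\frac12\log(2\pi e)-h(Y_{il}|V_{il})$. By the chain rule,
\begin{equation}\label{eq:logjac}
\avg_l\Ex\log T_{il}'(Y_{il})=-\log\sigma_i .
\end{equation}

Let $\kappa(\rho)=\avg_l\Ex[\xi_{1l}\xi_{2l}]$. Price's identity \cite{Price} states that $\frac d{d\rho}\Ex[f(Z_1)g(Z_2)]=\Ex[f'(Z_1)g'(Z_2)]$ for such a Gaussian pair and $C^1$ functions with bounded derivatives. Apply it conditionally on $(X_l,V_{1l},V_{2l})$. Jensen's inequality and \eqref{eq:logjac} give
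\[
\kappa'(\rho)=\avg_l\Ex[T_{1l}'(Y_{1l})T_{2l}'(Y_{2l})]\ge\frac1{\sigma_1\sigma_2}.
\]
Thus $|\rho-\rho'|\le\sigma_1\sigma_2(|\kappa(\rho)|+|\kappa(\rho')|)$ for all $\rho,\rho'$. The closed intervals with center $-\rho$ and radius $\sigma_1\sigma_2|\kappa(\rho)|$ therefore meet pairwise, and so have a common point $c$:
\begin{equation}\label{eq:c}
|c+\rho|\le\sigma_1\sigma_2|\kappa(\rho)|\qquad\text{for all }\rho\in(-1,1).
\end{equation}
Let $R$ be the symmetric matrix with $R_{ii}=\sigma_i^2-1$ and $R_{12}=c$. Then $G_R(e_ie_i^\T)=F(e_ie_i^\T)$.

\emph{2) The strong channels.} Let $B\succeq e_ie_i^\T$ for $i=1,2$. Then $B\succ0$. By \eqref{eq:rankone}, $\Omega=B^{-1}$ has $s_i:=1-\Omega_{ii}\ge0$, and so $\rho:=\Omega_{12}\in(-1,1)$. The channel $B$ is equivalent to $W_l=X_l+N_l$ with $N_l\sim\mathcal N(0,\Omega)$. We realize the variables above as $Y_{il}=W_{il}+\sqrt{s_i}\,\zeta_{il}$, with independent standard normal $\zeta_{il}$. Define
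\[
\hat T_{il}(w)=\int T_{il}(w+\sqrt{s_i}\,z)\varphi(z)\,dz,\qquad \hat\xi_{il}=\hat T_{il}(W_{il}),\qquad \Xi=\avg_l\Ex[\hat\xi_l\hat\xi_l^\T].
\]
Thus $\hat\xi_{il}$ is $\xi_{il}$ averaged over $\zeta_{il}$ alone. Neither $V_{1l}$ nor $V_{2l}$ involves $\zeta_{1l}$ or $\zeta_{2l}$, so $\Xi_{12}=\kappa(\rho)$. By Jensen's inequality and \eqref{eq:logjac},
\begin{equation}\label{eq:logjac2}
\avg_l\Ex\log\hat T_{il}'(W_{il})\ge-\log\sigma_i .
\end{equation}
By the Cauchy--Schwarz inequality and Gaussian integration by parts, the variance of $\xi_{il}$ over $\zeta_{il}$ is at least $s_i\hat T_{il}'(W_{il})^2$. With \eqref{eq:logjac2} and Jensen's inequality, this gives $\Xi_{ii}\le1-s_i/\sigma_i^2$. Together with \eqref{eq:c} we obtain
\[
\sigma_1^2\sigma_2^2|\Xi|\le(\sigma_1^2-s_1)(\sigma_2^2-s_2)-(c+\rho)^2=|R+\Omega|.
\]

Given $U$ and all the $\zeta_{il}$, the map $W\mapsto\hat\xi$ acts separately on the two antennas, and is triangular on each. It is injective, with Jacobian determinant $\prod_{i,l}\hat T_{il}'(W_{il})$. Since $\zeta$ is independent of $(U,W)$,
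\[
\frac1Lh(W|U)=\frac1Lh(\hat\xi\,|\,U,\zeta)-\sum_{i=1}^2\avg_l\Ex\log\hat T_{il}'(W_{il})\le\frac12\log\bigl((2\pi e)^2|\Xi|\,\sigma_1^2\sigma_2^2\bigr).
\]
Hence $e^{2F(B)}\le|R+\Omega|/|\Omega|$, which is $F(B)\le G_R(B)$. Finally, taking $\Omega=\epsilon I$ shows that $|R+\epsilon I|>0$ for all small $\epsilon>0$. Since $R_{ii}\ge0$, it follows that $R\succeq0$. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:helly}}\label{app:helly}

By compactness we may take the families finite, and may replace the bound $E(0)$ by $\Sigma=E(0)+\eta I$ for arbitrary $\eta>0$. Call $\Delta_R(A)$ the violation at $A\in\cA$, and $-\Delta_R(B)$ the violation at $B\in\cB$. Let $R$ minimize the largest violation over $\mathcal K=\{0\preceq R\preceq\Sigma\}$, and suppose that the minimum is positive. Call a channel \emph{tight} if it attains this largest violation. With $M_S=\Psi(S,R)$,
\begin{equation}\label{eq:twobytwo}
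G_{R+D}(S)-G_R(S)=\tfrac12\log\bigl(1+\Tr(M_SD)+|M_S|\,|D|\bigr).
\end{equation}

In the three-dimensional space of symmetric matrices $D$, consider the following convex sets:
\begin{itemize}
\item $\{D:\Tr(M_AD)<0\}$ for each tight $A\in\cA$;
\item $\{D:\Tr(M_BD)>0\}$ for each tight $B\in\cB$;
\item $\mathcal T=\{D:v^\T Dv\ge0\text{ for }v\in\ker R,\ v^\T Dv\le0\text{ for }v\in\ker(\Sigma-R)\}$.
\end{itemize}
They have no common point. Indeed, if $D$ were one, then $D_\epsilon=D+\epsilon(\Sigma/2-R)$ would satisfy all these inequalities strictly (for $v\ne0$) when $\epsilon>0$ is small. A short step from $R$ along $D_\epsilon$ would stay in $\mathcal K$ and reduce the largest violation. By Helly's theorem, at most four of the sets already have no common point. We show that this is impossible.

Choose at most four of the sets. If they correspond to two weak and two strong channels, the hypothesis gives an $R^*\succeq0$ that separates those channels. Otherwise one of the families contributes at most one channel. That channel, or any member of the family if it contributes none, is a pivot for the chosen channels. Corollary~\ref{cor:pivot} then gives a separating $R^*\in\mathcal K$. In particular, $R^*\in\mathcal K$ whenever $\mathcal T$ is among the chosen sets.

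Put $D=R^*-R$, and note that $D\in\mathcal T$ if $R^*\in\mathcal K$. Passing from $R$ to $R^*$ strictly reduces each chosen violation. By \eqref{eq:twobytwo}, the chosen channels satisfy
\begin{equation}\label{eq:improve}
\Tr(M_AD)+|M_A|\,|D|<0<\Tr(M_BD)+|M_B|\,|D|.
\end{equation}
If $|D|>0$, then $D$ is definite, and $\Tr(M_SD)$ has the sign of $G_{R^*}(S)-G_R(S)$. So $D$ lies in all the chosen sets.

Suppose now that $|D|\le0$. Let $\omega(M)=1/\Tr(M^{-1})$, with $\omega(M)=0$ for singular $M$. This function is nondecreasing, and $|M|=\omega(M)\Tr M$ for $2\times2$ matrices. Let $\theta=\min_{B\in\cB}\omega(M_B)$. Since $M_A\preceq M_B$ for all pairs,
\[
|M_A|\le\theta\Tr M_A,\qquad |M_B|\ge\theta\Tr M_B .
\]
By \eqref{eq:improve}, $D'=D+\theta|D|\,I$ lies in all the chosen half-spaces.

It remains to check that $D'\in\mathcal T$ when $R^*\in\mathcal K$. The condition on $\ker(\Sigma-R)$ holds because $D'\preceq D$. For a unit vector $v\in\ker R$ we have $v^\T Dv\ge0$ and $|D|=|R^*|-(\Tr R)\,v^\T Dv$. Moreover $\theta\Tr R\le1$, because $M_B^{-1}=B^{-1}+R$ whenever $\theta>0$. Therefore $v^\T D'v\ge(1-\theta\Tr R)\,v^\T Dv\ge0$. So the chosen sets always have a common point, which is the desired contradiction. \hfill\IEEEQED

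\subsection{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}

Since $J$ is linear, we may condition on $U$ and assume that $\bX$ is Gaussian with covariance $\bR\succeq0$. Below, a $48\times48$ matrix $S$ stands for $I_L\otimes S$. Put $D=\bR-rI$, $\bR_t=rI+tD\succeq0$ and $\Psi_t(S)=\Psi(S,\bR_t)$ for $t\in[0,1]$. The resolvent identity $\Psi_t(S)=M_S-tM_SD\Psi_t(S)$ gives
\[
2L\bigl(\tilde F(S)-G_{rI}(S)\bigr)=\int_0^1\Tr(\Psi_t(S)D)\,dt=\Tr(M_SD)-\int_0^1t\,\Tr\bigl(M_SD\Psi_t(S)D\bigr)\,dt .
\]
By \eqref{eq:balance}, the terms $\Tr(M_SD)$ cancel in $J$. Let $\Pi_g$ be the projection onto block $g$, and let $C_g=\Pi_g+\frac14(I-\Pi_g)$. It suffices to prove, for each $t$, that
\begin{equation}\label{eq:sandwich}
\frac1\nu\avg_a\Tr\bigl(M_{A_a}D\Psi_t(A_a)D\bigr)\le\sum_g\Tr\bigl(\Pi_gD\Psi_t(C_g)D\bigr)\le\frac1\mu\avg_c\Tr\bigl(M_{B_c}D\Psi_t(B_c)D\bigr).
\end{equation}

For the left inequality, write $M_{A_a}/\nu=16\sum_gq_gq_g^\T$. In the $g$th term, fix $a_g$ and $a_{g+1}$, which determine $q_g$, and average over $a_{g+2}$. The average of $A_a$ is at most $I$ on block $g$ and at most $\frac14I$ on the other two blocks. Hence it is at most $C_g$. By Lemma~\ref{lem:matrix}, $\Psi_t$ is concave and nondecreasing, so the average of $\Psi_t(A_a)$ is at most $\Psi_t(C_g)$. Finally, the average of $16\,q_gq_g^\T$ over $a_g$ and $a_{g+1}$ is $\Pi_g$.

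For the right inequality, fix a coordinate $d$ in block $g$, and let $w_c=[M_{B_c}]_{dd}/(48\mu)$. These weights sum to one over $c$. For small $r$ we have $w_d\ge0.9$. The diagonal matrix $\sum_cw_cB_c^{-1}$ then has entries at most $\frac16+0.1\cdot\frac72<1$ on block $g$, and at most $\frac72<4$ elsewhere. So it is at most $C_g^{-1}$. By the operator convexity of the inverse,
\[
\sum_cw_c\Psi_t(B_c)=\sum_cw_c(B_c^{-1}+\bR_t)^{-1}\succeq(C_g^{-1}+\bR_t)^{-1}=\Psi_t(C_g).
\]
Multiply by $De_de_d^\T D$, take traces and sum over $d$. This gives the right inequality in \eqref{eq:sandwich}. \hfill\IEEEQED

\end{document}
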